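\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sqR}{\sqrt{\mathcal{R}}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\Be}{\mathrm{Be}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\res}{res}

\begin{document}
\title{A short proof of the large gap asymptotics\\ in the bulk of the Airy process}
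\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Blackstone, Charlier and Lenells on the probability of one large gap in the bulk of the Airy point process. The logarithmic term comes from one elementary residue at each branch point, with no averaging of oscillations. The same argument proves their conjecture for any number of gaps, without its arithmetic hypotheses.
\end{abstract}

\section{Introduction and statement of results}
The Airy point process describes the spectrum of a large GUE matrix near its upper edge \cite{TW}. It is determinantal, with kernel
\[
K^{\Ai}(u,v)=\frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v},
\]
so a finite union of intervals $\I$ is free of points with probability $F(\I)=\det(I-K^{\Ai})_{L^2(\I)}$.

\medskip
The behavior of $F(r\I)$ as $r\to+\infty$ is known when $\I$ is a half-line \cite{BBD,DIK,TW}, a half-line together with an interval \cite{BCL19,KM}, or one bounded interval \cite{BCL}. In the last two cases it contains oscillations, as it does for the sine process on several intervals \cite{DIZ,Widom}. The coefficient of $\log r$ then arises as the mean value of a combination of $\theta$-functions. In genus one, such mean values have been evaluated through identities for elliptic functions and integrals \cite{BCL19,BCL,FK,KM,XZZ}. In higher genus they have been left unevaluated \cite{BCLBessel,DIZ,XZZ}. Our purpose is to prove the theorem of \cite{BCL} without computing any mean value.

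\subsection*{Large gap asymptotics}
We use the quantities introduced in \cite{BCL}. Let $x_{2g}<\dots<x_1$ and $\I=\bigcup_{j=1}^g(x_{2j},x_{2j-1})$. For $x_0>x_1$, put $\sqrt{\mathcal R(z)}=\prod_{j=0}^{2g}\sqrt{z-x_j}$, and let $s_1,s_2,s_3$ be the first three elementary symmetric functions of $x_0,\dots,x_{2g}$. All powers are principal. Define the polynomial $q$ by
\begin{equation}\label{q}
q(z)=-z^{g+1}+\frac{s_1}{2}z^g+\sum_{k=0}^{g-1}q_kz^k,\qquad
\int_{x_{2j}}^{x_{2j-1}}\frac{q\,dz}{\sqR}=0,\quad j=1,\dots,g.
\end{equation}
This linear system is uniquely solvable, because a nonzero polynomial of degree less than $g$ cannot change sign in $g$ disjoint intervals. Let $\mathcal A$ be the set of $\vec x=(x_1,\dots,x_{2g})$ for which some $x_0>\max\{x_1,0\}$ satisfies $q(x_0)=0$. For such an $x_0$, set
\begin{equation}\label{c}
c=\frac{s_1^3-4s_1s_2+4s_3}{12}-\frac{s_1q_{g-1}}{3}-\frac{2q_{g-2}}{3}\qquad(q_{-1}:=0).
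\end{equation}
Let $e_1,\dots,e_g$ be the standard basis of $\R^g$, and $e_{g+1}=0$. Define a vector $\omega$ of differentials of the form $p(z)\,dz/\sqR$ with $\deg p<g$, its period matrix $\tau$, and $\Omega=(\Omega_0,\dots,\Omega_{g-1})\in\R^g$ by
\begin{equation}\label{periods}
2\int_{x_{2j-1}}^{x_{2j}}\omega=e_j-e_{j+1},\qquad
\tau e_j=2\int_{x_{2j-2}}^{x_{2j-1}}\omega_+,\qquad
\Omega_{j-1}=2i\int_{x_{2j-1}}^{x_{2j-2}}\frac{q\,dz}{\sqR_+},
\end{equation}
for $j=1,\dots,g$. The matrix $-i\tau$ is real, symmetric and positive definite \cite{FarkasKra}. Finally, let
\[
\theta(u)=\sum_{n\in\Z^g}e^{\pi i\,n\cdot\tau n+2\pi i\,n\cdot u},\qquad \nu=-\frac{\Omega}{2\pi}r^{3/2}.
\]
By Poisson summation, $\theta>0$ on $\R^g$.

\begin{theorem}[Blackstone, Charlier and Lenells \cite{BCL}]\label{thm1}
Let $g=1$. Then
\begin{equation}\label{A}
\mathcal A=\{x_2<x_1<0\}\cup\{x_1\ge0,\ x_2<-2x_1\},
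\end{equation}
and for each $\vec x\in\mathcal A$ there is a constant $C$ such that
\[
F(r\I)=\exp\Big(cr^3-\frac38\log r+\log\theta(\nu)+C+\bigO(r^{-3/2})\Big),\qquad r\to+\infty .
\]
\end{theorem}

The proof makes little use of the genus. A short supplement gives the next result.

\begin{theorem}\label{thm2}
Let $g\geq1$. Then $\mathcal A$ contains every $\vec x$ with $x_1<0$, and for each $\vec x\in\mathcal A$ there is a constant $C$ such that
\[
F(r\I)=\exp\Big(cr^3-\frac{3g}8\log r+\log\theta(\nu)+C+\bigO(r^{-3/2})\Big),\qquad r\to+\infty .
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm2} is \cite[Conjecture 1.1]{BCL}, except that the $\Omega_j$ need not be rationally independent or satisfy a Diophantine condition. As in \cite{BCL}, $C$ is not determined.
\end{remark}

\begin{remark}
In \cite{BCL}, $\partial_r\log F$ is evaluated at the endpoints $x_1,x_2$. This couples each endpoint to every branch point, and brings in $\theta$ and its derivatives at eight points. Reducing and averaging the resulting expressions is the main work of that paper. We evaluate $\partial_r\log F$ at infinity instead. Each branch point then contributes a single residue, and the product rule shows that this residue is a universal number plus a total derivative (Lemma \ref{key}). The logarithmic coefficient appears as
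\[
-\frac38=\frac32\Big(\frac1{24}-\frac1{24}-\frac18-\frac18\Big),
\]
with one term for each of $\infty,x_0,x_1,x_2$. No elliptic integral is evaluated. Of $\theta$ we use only its parity, its quasi-periodicity and the location of its zeros.
\end{remark}

\begin{remark}
Sections \ref{sec:first}--\ref{sec:R} are a condensed version of the Deift--Zhou analysis \cite{DZ} carried out in \cite{BCL}. The $\g$-function and the argument for \eqref{A} come from that paper, and the parametrices from \cite{BCL19,DIZ,DKMVZ}; we verify all the properties that we need. Proposition \ref{diffid} is a formula of Jimbo--Miwa--Ueno type \cite{BD,JMU}. Lemma \ref{lem:t} has counterparts in \cite{DIZ,KK}, and Lemma \ref{lem:U} is the classical construction of a Lax matrix from a Baker--Akhiezer function \cite{BBEIM}. The step that we believe to be new is the use of this matrix in Subsection \ref{sec:I3}.
\end{remark}

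\paragraph{Outline of the paper.} Section \ref{sec:diff} contains the differential identity, and Sections \ref{sec:first}--\ref{sec:R} analyze the associated Riemann--Hilbert (RH) problem. Theorem \ref{thm1} is proved in Section \ref{sec:proof}. Up to that point $g=1$. Section \ref{sec:g} treats general $g$, and the appendix lists the model solutions.

\paragraph{Notation.} We put $N=r^{3/2}$. A prime denotes $\partial_z$ and a dot denotes $\partial_N$. We write $[z^{-k}]$ for the coefficient of $z^{-k}$ in an expansion as $z\to+i\infty$ with $N$ fixed. The $+$ side of a contour is on its left, and contours other than circles run from left to right. Let $e_{12},e_{21}$ be the off-diagonal $2\times2$ matrix units, $\sigma_3=\mathrm{diag}(1,-1)$, and $Z(\zeta)=\zeta^{-\sigma_3/4}\left(\begin{smallmatrix}1&i\\1&-i\end{smallmatrix}\right)$. Then
\begin{equation}\label{Z}
Z_+=Z_-(e_{12}-e_{21})\ \text{ on }(-\infty,0),\qquad Z\sigma_3Z^{-1}=\zeta^{-1/2}e_{12}+\zeta^{1/2}e_{21}.
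\end{equation}

\section{Differential identity at infinity}\label{sec:diff}
Let $\Phi_{\Ai}$ be the Airy matrix of Appendix \ref{app}. Its first column $f$ and its logarithmic derivative $L$ are
\[
f(z)=2\sqrt\pi\begin{pmatrix}r^{1/4}\Ai(rz)\\-r^{-1/4}\Ai'(rz)\end{pmatrix},\qquad
L(z)=\Phi_{\Ai}'\Phi_{\Ai}^{-1}=-N\begin{pmatrix}0&1\\z&0\end{pmatrix}.
\]
Put $h^t=\frac1{4\pi}(-f_2,f_1)$. Then $F(r\I)=\det(I-\K)$, where $\K$ acts on $L^2(\I)$ with kernel
\[
K(x,y)=rK^{\Ai}(rx,ry)=\frac{h(y)^tf(x)}{x-y}.
\]
The operator $I-\K$ is invertible. Indeed, $K^{\Ai}$ is an orthogonal projection onto a space of entire functions, and no nonzero entire function is supported in $r\I$. Let $\tilde f=(I-\K)^{-1}f$. By the theorem of Its, Izergin, Korepin and Slavnov (\cite{IIKS}, see also \cite[Section 2]{DIZ}), the matrix
\[
Y(z)=I-\int_{\I}\frac{\tilde f(x)h(x)^t}{x-z}\,dx
\]
has determinant $1$ and satisfies $Y_+=Y_-(I-2\pi ifh^t)$ on $\I$. Since $\det\Phi_{\Ai}=-2i$, we have $2\pi ifh^t=\Phi_{\Ai}e_{12}\Phi_{\Ai}^{-1}$. So the jumps of $Y$ and $\Phi_{\Ai}$ cancel on $\I$, and $\Psi:=Y\Phi_{\Ai}$ solves the following problem.

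\subsubsection*{RH problem for $\Psi$}
\begin{itemize}
\item[(a)] $\Psi$ is analytic in $(\C\setminus\R)\cup\I$.
\item[(b)] $\Psi_+=\Psi_-(I+e_{12})$ on $\R\setminus\overline\I$.
\item[(c)] $\Psi(z)=(I+\bigO(z^{-1}))\Phi_{\Ai}(z)$ as $z\to\infty$.
\item[(d)] $\Psi$ grows at most logarithmically at the endpoints of $\I$.
\end{itemize}

\begin{proposition}\label{diffid}
We have $N\partial_N\log F(r\I)=\frac13[z^{-2}]\tr\big((\Psi'\Psi^{-1})^2\big)$.
\end{proposition}
\begin{proof}
We have $r\partial_rf=(zL+\frac14\sigma_3)f$ and $r\partial_rh^t=-h^t(zL+\frac14\sigma_3)$. Hence
\[
r\partial_rK(x,y)=h(y)^t\,\frac{xL(x)-yL(y)}{x-y}\,f(x)=\frac1{2\pi i}\oint\frac{h(y)^t\,zL(z)\,f(x)}{(x-z)(y-z)}\,dz,
\]
where the contour is a large counterclockwise circle. The identity $\frac1{y-z}=\frac1{x-z}+\frac{x-y}{(x-z)(y-z)}$ gives $(I-\K)\frac{\tilde f}{\cdot-z}=Y(z)\frac{f}{\cdot-z}$. Therefore
\begin{align*}
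r\partial_r\log F&=-\mathrm{Tr}\big((I-\K)^{-1}r\partial_r\K\big)\\
&=-\frac1{2\pi i}\oint\int_\I\frac{h(x)^t\,zL(z)Y(z)^{-1}\tilde f(x)}{(x-z)^2}\,dx\,dz=[z^{-2}]\tr(LY^{-1}Y').
\end{align*}
On the other hand, $\Psi'\Psi^{-1}$ is conjugate to $Y^{-1}Y'+L$, so the trace of its square is $2N^2z+2\tr(LY^{-1}Y')+\bigO(z^{-4})$. The claim follows because $N\partial_N=\frac23r\partial_r$.
\end{proof}

\section{Steepest descent for $\Psi$: first steps}\label{sec:first}
\subsection{The point $x_0$ and the $\g$-function}
\begin{proposition}\label{prop:A}
The set $\mathcal A$ is given by \eqref{A}. For $\vec x\in\mathcal A$, the point $x_0$ is unique, and $q(z)=-(z-x_0)(z-y_1)$ with $y_1\in\I$.
\end{proposition}
\begin{proof}
By \eqref{q}, $q(x_0)=0$ means that $q=-(z-x_0)(z-y_1)$ with $y_1=\frac12(x_1+x_2-x_0)$. The integral condition in \eqref{q} holds for this polynomial exactly when $\mathcal F(x_0)=0$, where
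\[
\mathcal F(x)=\int_\I\sqrt{x-\xi}\,(2\xi+x-x_1-x_2)\,d\mu(\xi),\qquad d\mu=\frac{d\xi}{\sqrt{(x_1-\xi)(\xi-x_2)}}.
\]
In that case $q$ changes sign on $\I$, so $y_1\in\I$. For $x>m:=\max\{x_1,0\}$,
\[
\mathcal F'(x)=\frac{3x-x_1-x_2}2\int_\I\frac{d\mu(\xi)}{\sqrt{x-\xi}}>0,
\]
and $\mathcal F(+\infty)=+\infty$. Thus a root $x_0>m$ exists if and only if $\mathcal F(m)<0$, and it is unique. If $x_1\ge0$, then $\mathcal F(m)=\frac23\sqrt{x_1-x_2}\,(2x_1+x_2)$. If $x_1<0$, then $\mathcal F(0)<0$, because $\sqrt{-\xi}$ decreases and $(2\xi-x_1-x_2)\,d\mu$ is odd about the midpoint of $\I$.
\end{proof}

Let $\Delta=(-\infty,x_0)\setminus\overline\I$, and define $\g(z)=\int_{x_0}^zq\,d\xi/\sqR$ for $z\in\C\setminus(-\infty,x_0]$.

\begin{lemma}\label{lem:g}
The function $\g$ has the following properties.
\begin{itemize}
\item[(a)] $\g_+=-\g_-\in i\R$ on $\overline\Delta$, and $\g_+-\g_-=i\Omega$ on $\I$.
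\item[(b)] For large $|z|$, there is a convergent expansion $\g(z)=-\frac23z^{3/2}+\g_1z^{-1/2}+c\,z^{-3/2}+\cdots$ in odd powers of $z^{1/2}$, with $c$ as in \eqref{c}.
\item[(c)] $\g<0$ on $(x_0,\infty)$, and $\re\g(z)>0$ whenever $\re z\in\overline\Delta$ and $\im z\neq0$.
\item[(d)] Near each $x_j$ there is a conformal map $\zeta_j$, real on $\R$, with $\zeta_j(x_j)=0$ and $(-1)^j\zeta_j'(x_j)>0$, such that
\[
\g=-\tfrac23\zeta_0^{3/2}\quad(j=0),\qquad \g=\g_\pm(x_j)+\zeta_j^{1/2}\quad(j\geq1,\ \pm\im z>0).
\]
\end{itemize}
\end{lemma}
\begin{proof}
On $\Delta$ we have $\g'_+=-\g'_-\in i\R$, while $\g'$ is analytic across $\I$ and has integral zero over it. This gives (a). For (b), multiply $q$ by
\[
\frac1{\sqR}=z^{-g-\frac12}\Big(1+\frac{s_1}{2z}+\frac{3s_1^2-4s_2}{8z^2}+\frac{5s_1^3-12s_1s_2+8s_3}{16z^3}+\cdots\Big)
\]
and integrate. The constant of integration vanishes by (a). Next,
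\[
-\g'(z)=\frac{(z-y_1)\sqrt{z-x_0}}{\sqrt{z-x_1}\sqrt{z-x_2}}.
\]
The argument of this function is bounded and harmonic in the upper half-plane. Its boundary values are $\frac\pi2$ on $\Delta$, $\pi$ on $(x_2,y_1)$, and $0$ elsewhere. Hence $\im\g'<0$ in the upper half-plane, that is, $\re\g$ increases strictly with $\im z$. Together with (a) and $\g(\bar z)=\overline{\g(z)}$, this proves (c). Integrating the same formula from $x_j$ gives (d).
\end{proof}

\subsection{Opening of the lenses}
Fix small disjoint disks $\mathbb D_j$ centered at the $x_j$. Around each component of $\Delta$, open a lens contained in the vertical strip over that component. We choose the boundary $\gamma$ of the lenses to follow $\arg\zeta_j=\pm\frac{2\pi}3$ in $\mathbb D_j$, and $\arg z=\pm\frac{2\pi}3$ for large $|z|$. Put $S=\Psi(I\mp e_{21})$ in the parts of the lenses where $\pm\im z>0$, and $S=\Psi$ elsewhere. The only jumps of $S$ are
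\begin{equation}\label{Sjumps}
S_-^{-1}S_+=\begin{cases}e_{12}-e_{21}&\text{on }\Delta,\\ I+e_{21}&\text{on }\gamma,\\ I+e_{12}&\text{on }(x_0,\infty).\end{cases}
\end{equation}

\section{Global parametrix}\label{sec:P}
Any invertible solution of the following problem will do. It need not be normalized at infinity.

\subsubsection*{RH problem for $P$}
\begin{itemize}
\item[(a)] $P$ is analytic in $\C\setminus(-\infty,x_0]$.
\item[(b)] $P_+=P_-(e_{12}-e_{21})$ on $\Delta$, and $P_+=P_-e^{-N(\g_+-\g_-)\sigma_3}$ on $\I$.
\item[(c)] $P(z)=\bigO(|z|^{1/4})$ as $z\to\infty$.
\item[(d)] $P(z)=\bigO(|z-x_j|^{-1/4})$ as $z\to x_j$.
\end{itemize}
Let $\varphi(z)=\int_{x_0}^z\omega$, $\beta(z)=\prod_{j}(z-x_j)^{(-1)^j/4}$ and $G(u)=\theta(u+\nu)/\theta(u)$. We take
\begin{equation}\label{P}
P=\beta^{-\sigma_3}\begin{pmatrix}G(\frac12-\varphi)&iG(\frac12+\varphi)\\ G(-\varphi)&-iG(\varphi)\end{pmatrix}.
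\end{equation}
On $\Delta$ we have $\beta_+=i\beta_-$ and $\varphi_++\varphi_-\in\Z$. On $\I$ we have $\beta_+=\beta_-$ and $\varphi_+-\varphi_-=\tau$. Since $G(u+1)=G(u)$ and $G(u+\tau)=e^{iN\Omega}G(u)$, (b) holds.

The function $\varphi$ is the Schwarz--Christoffel map of the upper half-plane onto a rectangle. It sends $x_0,x_1,x_2,\infty$ to the vertices $0,\frac\tau2,\frac{1+\tau}2,\frac12$. The zeros of $\theta$ are simple and lie at $\frac{1+\tau}2+\Z+\tau\Z$. So $G(\frac12\pm\varphi)$ can be unbounded only at $x_1$, and $G(\pm\varphi)$ only at $x_2$, in both cases like an inverse square root. This gives (a), (c) and (d).

By Liouville's theorem $\det P$ is constant, and its value at $x_0$ is $-2iG(0)G(\frac12)\ne0$. Thus $P$ and $P^{-1}$ depend on $N$ as smooth periodic functions of the real parameter $\nu$.

By \eqref{Z}, the matrix $E_\infty(z):=P(z)Z(z)^{-1}$ has no jump for large $|z|$. It is $\bigO(|z|^{1/2})$ and has constant determinant, so it is analytic and invertible at $\infty$. Hence, as $z\to\infty$,
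\begin{equation}\label{Pinf}
P'P^{-1}=-\frac{E_\infty\sigma_3E_\infty^{-1}}{4z}+\bigO(z^{-2}),\qquad \dot PP^{-1}=\bigO(1),\qquad P\sigma_3P^{-1}=\bigO(z^{1/2}).
\end{equation}
Our approximation to $S$ away from the disks is $W:=Pe^{N\g\sigma_3}$. Its only jump is $e_{12}-e_{21}$, on $\Delta$.

\section{Local parametrices}\label{sec:local}
We use the matrices of Appendix \ref{app}, with $*=\Ai$ for $j=0$ and $*=\Be$ for $j\ge1$. In $\mathbb D_j$, set
\[
\Phi_j=\widehat\Phi_*(\zeta_j)\sigma_3^j,\qquad W_j=W_*(\zeta_j)\sigma_3^j,\qquad U_j=U_*(\zeta_j)=\dot W_jW_j^{-1},\qquad V_j=V_*(\zeta_j).
\]
Then $\Phi_j$ has the jumps of $S$, and $W_j$ has the jump of $W$. (For odd $j$, the map $\zeta_j$ reverses the contours, which inverts the jump matrices. Conjugation by $\sigma_3$ inverts them again.) Therefore
\begin{equation}\label{E}
E_j:=WW_j^{-1}=P\,e^{N\g_\pm(x_j)\sigma_3}\sigma_3^j\,Z(\zeta_j)^{-1},\qquad \pm\im z>0,
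\end{equation}
has no jump. It is $\bigO(|z-x_j|^{-1/2})$ and has constant determinant, so it is analytic and invertible in $\mathbb D_j$. It is smooth in $N$. Since $\g_\pm(x_j)\in i\R$, the matrices $E_j^{\pm1}$ are bounded uniformly in $N$ on $\partial\mathbb D_j$, and hence in $\mathbb D_j$. The local parametrix is $E_j\Phi_j$. By \eqref{model},
\begin{equation}\label{match}
E_j\Phi_jW^{-1}=I+N^{-1}E_jV_jE_j^{-1}+\bigO(N^{-2})\qquad\text{uniformly on }\partial\mathbb D_j .
\end{equation}

\section{Small norm problem}\label{sec:R}
For large $|z|$ we have $S=Y\widehat\Phi_{\Ai}=(I+\bigO(z^{-1}))W_{\Ai}$. By \eqref{Z} and Lemma \ref{lem:g}(b),
\[
SW^{-1}=(I+\bigO(z^{-1}))\exp\Big(-N\big(\g+\tfrac23z^{3/2}\big)Z\sigma_3Z^{-1}\Big)E_\infty^{-1}=Q+\bigO(z^{-1}),
\]
where $Q=(I-N\g_1e_{21})E_\infty(\infty)^{-1}$ is invertible. Define
\[
R=Q^{-1}S(E_j\Phi_j)^{-1}\ \text{ in }\mathbb D_j,\qquad R=Q^{-1}SW^{-1}\ \text{ outside the disks}.
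\]
Then $R=I+\bigO(z^{-1})$ at infinity. In $\mathbb D_j$, $R$ has no jump and grows at most like $\log^2|z-x_j|$, so it is analytic there.

The jump contour $\Sigma$ of $R$ consists of the circles $\partial\mathbb D_j$, taken clockwise, and of the parts of $\gamma$ and $(x_0,\infty)$ outside the disks. On the circles, $J=R_-^{-1}R_+$ is given by \eqref{match}. On $\gamma$ and $(x_0,\infty)$, $J-I$ equals $e^{-2N\g}Pe_{21}P^{-1}$ and $e^{2N\g}Pe_{12}P^{-1}$, respectively. Both are $\bigO(e^{-\epsilon N(1+|z|)})$ for some $\epsilon>0$, by Lemma \ref{lem:g}(b),(c).

So $J-I=\bigO(N^{-1})$ in $L^2\cap L^\infty$ on a fixed contour. Under this condition the small norm theorem \cite[Section 7]{DKMVZ} gives, for large $N$,
\[
R(z)=I+\frac1{2\pi i}\int_\Sigma\frac{R_-(\xi)(J(\xi)-I)}{\xi-z}\,d\xi,\qquad \|R_--I\|_{L^2(\Sigma)}=\bigO(N^{-1}).
\]
It follows that $R\sim I+R_1z^{-1}+R_2z^{-2}+\cdots$ as $z\to+i\infty$, and that this expansion can be differentiated in $z$. By \eqref{match} and the Cauchy--Schwarz inequality,
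\begin{equation}\label{Rk}
R_k=-\frac1{2\pi i}\int_\Sigma\xi^{k-1}R_-(J-I)\,d\xi=\frac1N\sum_j\res_{z=x_j}z^{k-1}E_jV_jE_j^{-1}+\bigO(N^{-2}).
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof}
Far up the imaginary axis, $\Psi=QRW$, so $\Psi'\Psi^{-1}$ is conjugate to $R^{-1}R'+W'W^{-1}$. Here $R^{-1}R'=\bigO(z^{-2})$ and $W'W^{-1}=P'P^{-1}+N\g'P\sigma_3P^{-1}$. Proposition \ref{diffid} becomes
\begin{equation}\label{split}
N\partial_N\log F(r\I)=T_1+T_2+T_3,
\end{equation}
where
\begin{gather*}
T_1=\frac13[z^{-2}]\Big(2N^2\g'^2+\tr\big((P'P^{-1})^2\big)\Big),\qquad
T_2=\frac{2N}3[z^{-2}]\,\g'\tr(\sigma_3P^{-1}P'),\\
T_3=\frac23[z^{-2}]\tr(R^{-1}R'\,W'W^{-1}).
\end{gather*}
Lemma \ref{lem:g}(b) and \eqref{Pinf} give at once
\begin{equation}\label{T1}
T_1=2cN^2+\frac1{24}.
\end{equation}
For the other two terms we use another consequence of Lemma \ref{lem:g}(b):
\begin{equation}\label{euler}
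\tfrac23z\g'(z)=\g(z)+\bigO(z^{-1/2}),\qquad z\to\infty.
\end{equation}

\subsection{Evaluation of $T_2$}
\begin{lemma}\label{lem:t}
Let $b=(\log\theta)'(\nu)$. Then $\tr(\sigma_3P^{-1}P')=-2b\varphi'$.
\end{lemma}
\begin{proof}
Call the left-hand side $t$. It changes sign across $\Delta$ and is analytic across $\I$. Near $x_j$, write $E=E_j$ and $\zeta=\zeta_j$. Near $\infty$, write $E=E_\infty$ and $\zeta=z$. In each case $P=EZ(\zeta)D$, with $D$ diagonal and constant in each half-plane. So \eqref{Z} gives
\begin{equation}\label{tloc}
t=(E^{-1}E')_{21}\,\zeta^{-1/2}+(E^{-1}E')_{12}\,\zeta^{1/2}.
\end{equation}
Thus $t=\bigO(|z-x_j|^{-1/2})$ at $x_j$, and $t=\bigO(z^{-3/2})$ at $\infty$. By Liouville's theorem, $(t+2b\varphi')\sqR$ is constant. We show that it vanishes at $x_0$.

The second row of $P$ tends to zero at $x_0$, so $E_{21}(x_0)=0$. Write $E_{21}/E_{22}=\lambda\zeta+\bigO(\zeta^2)$. Then \eqref{tloc} and $P=EZD$ give
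\[
t=2\lambda(\zeta^{1/2})'+\bigO(1),\qquad P_{21}/P_{22}=\mathrm{const}\cdot\big(1+2\lambda\zeta^{1/2}+\bigO(\zeta)\big).
\]
But by \eqref{P} and $\theta'(0)=0$,
\[
P_{21}/P_{22}=iG(-\varphi)/G(\varphi)=i\big(1-2b\varphi+\bigO(\zeta)\big).
\]
Hence $\lambda\zeta^{1/2}+b\varphi$, which is a power series in $\zeta^{1/2}$, is $\bigO(\zeta)$. Differentiating, we see that $t+2b\varphi'$ is bounded near $x_0$, as required.
\end{proof}

The product $\g\varphi'$ is analytic outside $\overline\I$ and jumps by $i\Omega\varphi'$ on $\I$. Shrinking a large circle onto $\I$ and using \eqref{periods}, we get
\begin{equation}\label{bilinear}
[z^{-1}]\,\g\varphi'=-\frac{\Omega}{2\pi}\int_{x_2}^{x_1}\omega=\frac{\Omega}{4\pi}.
\end{equation}
By Lemma \ref{lem:t}, \eqref{euler} and $\varphi'=\bigO(z^{-3/2})$,
\begin{equation}\label{T2}
T_2=-2Nb\,[z^{-1}]\,\g\varphi'=Nb\,\dot\nu=N\partial_N\log\theta(\nu).
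\end{equation}

\subsection{Evaluation of $T_3$}\label{sec:I3}
\begin{lemma}\label{lem:U}
The matrix $U:=\dot WW^{-1}=\dot PP^{-1}+\g P\sigma_3P^{-1}$ is a polynomial $U^{(0)}+U^{(1)}z+U^{(2)}z^2$ whose coefficients are bounded in $N$.
\end{lemma}
\begin{proof}
The jump of $W$ does not depend on $N$, so $U$ has no jump. In $\mathbb D_j$ we have $W=E_jW_j$, so
\begin{equation}\label{Uloc}
U=\dot E_jE_j^{-1}+E_jU_jE_j^{-1},
\end{equation}
which is analytic at $x_j$. By \eqref{Pinf}, $U=\bigO(z^2)$ at infinity. Finally, $U$ depends on $N$ only as a continuous periodic function of $\nu$.
\end{proof}

By \eqref{Pinf} and \eqref{euler}, $\frac23zW'W^{-1}=NU+\bigO(1)$ as $z\to\infty$ with $N$ fixed. Since $R^{-1}R'=\bigO(z^{-2})$, we obtain the exact formula
\[
T_3=N[z^{-1}]\tr(R^{-1}R'U)=-N\tr\big(R_1U^{(1)}+(2R_2-R_1^2)U^{(2)}\big).
\]
Inserting \eqref{Rk} and using $U'=U^{(1)}+2zU^{(2)}$, we find
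\begin{equation}\label{T3}
T_3=-\sum_j\res_{z=x_j}\tr\big(V_j\,E_j^{-1}U'E_j\big)+\bigO(N^{-1}).
\end{equation}
The next lemma evaluates these residues without any formula for $E_j$.

\begin{lemma}\label{key}
Let $\kappa_0=\frac1{24}$, and $\kappa_j=\frac18$ for $j\ge1$. There are bounded smooth functions $H_j(N)$ such that
\[
\res_{z=x_j}\tr\big(V_j\,E_j^{-1}U'E_j\big)=\kappa_j+\dot H_j .
\]
\end{lemma}
\begin{proof}
Let $X=E_j^{-1}E_j'$. Near $x_j$, this matrix is analytic and bounded in $N$. Differentiating \eqref{Uloc} in $z$ gives $E_j^{-1}U'E_j=U_j'+\dot X+[X,U_j]$. As $V_j$ does not depend on $N$,
\[
\tr\big(V_j\,E_j^{-1}U'E_j\big)=\tr(V_jU_j')+\partial_N\tr(V_jX)+\tr\big(X[U_j,V_j]\big).
\]
By \eqref{UV}, the first term equals $\kappa_j\zeta_j'/\zeta_j$, which has residue $\kappa_j$. Also by \eqref{UV}, $[U_j,V_j]$ is constant, so the last term has no residue. Take $H_j=\res_{z=x_j}\tr(V_jX)$.
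\end{proof}

Let $H=\sum_jH_j$. Equations \eqref{split}, \eqref{T1}, \eqref{T2}, \eqref{T3} and Lemma \ref{key} give
\[
N\partial_N\log F(r\I)=2cN^2+N\partial_N\log\theta(\nu)-\frac g4-\dot H+\bigO(N^{-1}),
\]
because $\frac1{24}-\sum_{j=0}^{2g}\kappa_j=-\frac g4$. Since $H$ is bounded, $\dot H/N=\partial_N(H/N)+\bigO(N^{-2})$. Thus
\begin{equation}\label{final}
\partial_N\Big(\log F(r\I)-cN^2-\log\theta(\nu)+\frac g4\log N+\frac HN\Big)=\bigO(N^{-2}).
\end{equation}
The expression in parentheses is therefore $C+\bigO(N^{-1})$ for some constant $C$, and $H/N=\bigO(N^{-1})$. With $N=r^{3/2}$, $g=1$ and Proposition \ref{prop:A}, this proves Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:g}
The derivation of \eqref{final} used $g=1$ only in Lemma \ref{lem:g}, formula \eqref{bilinear}, the construction of $P$, and Lemma \ref{lem:t}. We extend these in turn, and then prove the statement about $\mathcal A$. Put $n_j=e_1+\dots+e_j$ and $n_0=0$.

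\paragraph{The $\g$-function.} By \eqref{q}, $q$ has a zero $y_j$ in each gap $(x_{2j},x_{2j-1})$, so $q=-(z-x_0)\prod_{j=1}^g(z-y_j)$. The boundary values of $\arg(-\g')$ are $\frac\pi2$ on $\Delta$, $\pi$ on each $(x_{2j},y_j)$, and $0$ elsewhere. Lemma \ref{lem:g} follows as before, now with $\g_+-\g_-=i\,n_j\cdot\Omega$ on the $j$th gap. Formula \eqref{bilinear} becomes
\[
[z^{-1}]\,\g\varphi'=\frac1{4\pi}\sum_{j=1}^g(n_j\cdot\Omega)(e_j-e_{j+1})=\frac\Omega{4\pi}.
\]

\paragraph{The global parametrix.} Define $P$ by \eqref{P}, with $\frac12$ replaced by $\frac12e_1$. By \eqref{periods},
\[
\varphi_\pm(x_{2j-1})=\tfrac12(e_1-e_j\pm\tau n_j),\qquad\varphi_\pm(x_{2j})=\tfrac12(e_1-e_{j+1}\pm\tau n_j),\qquad\varphi(\infty)=\tfrac12e_1 .
\]
So $\varphi_++\varphi_-\in\Z^g$ on $\Delta$, and $\varphi_+-\varphi_-=\tau n_j$ on the $j$th gap. The jumps of $P$ follow from $G(u+m+\tau n)=e^{iNn\cdot\Omega}G(u)$ for $m,n\in\Z^g$.

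To locate the singularities we use two classical facts \cite[Chapter VI]{FarkasKra}. First, $\theta(\frac12(m+\tau n))=0$ when $m\cdot n$ is odd. Second, for $d\in\C^g$, the function $\theta(d+\varphi)$ on the Riemann surface of $\sqR$ either vanishes identically or has exactly $g$ zeros, counted with multiplicity. On the second sheet this function is $\theta(d-\varphi)$.

For $d=\frac12e_1$, it is nonzero at $\infty$ and vanishes at $x_1,x_3,\dots,x_{2g-1}$. For $d=d_k:=\varphi_+(x_{2k})$, $0\le k\le g$, it is nonzero at $x_{2k}$ and vanishes at the $x_{2j}$ with $j\neq k$. In each case these zeros are therefore simple, and there are no others. Since $d_0=0$, $P$ solves its RH problem, and the rest of Section \ref{sec:P} is unchanged. Moreover, each row vector
\[
p_k=\beta\,\big(G(d_k-\varphi),\,-iG(d_k+\varphi)\big),\qquad k=0,\dots,g,
\]
satisfies conditions (a)--(d) of that problem.

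\paragraph{Lemma \ref{lem:t}.} Let $b=\nabla\log\theta(\nu)$. By \eqref{tloc}, $(t+2b\cdot\varphi')\sqR$ is a polynomial of degree less than $g$. By Liouville's theorem, $p_kP^{-1}$ is a nonzero constant vector. So we can make $p_k$ the second row of $P$ by multiplying $P$ on the left by a constant invertible matrix, which does not change $t$.

This row tends to zero at $x_{2k}$. Since $2d_k\in\Z^g+\tau\Z^g$, the ratio of its entries is a constant multiple of $G(-u)/G(u)$, where $u=\varphi-d_k$. The second paragraph of the proof of Lemma \ref{lem:t} now applies at $x_{2k}$, in the upper half-plane and with $u$ in place of $\varphi$. It shows that the polynomial vanishes at $x_{2k}$. This holds for $k=0,\dots,g$, so $t=-2b\cdot\varphi'$.

Hence \eqref{final} holds for every $g$, and the asymptotic formula follows.

\paragraph{The set $\mathcal A$.} Let $x_1<0$, and let $x_0$ vary in $[0,\infty)$. The number $q(x_0)$ is continuous in $x_0$. The polynomial $q$ has $g$ zeros in $\I$, and the sum of all its zeros is $s_1/2$. Its remaining zero is thus $x_0/2+\bigO(1)$, so $q(x_0)<0$ for large $x_0$. It suffices to prove that $q(0)>0$ when $x_0=0$.

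Parts (a) and (b) of Lemma \ref{lem:g} do not use $q(x_0)=0$. So for $x_0=0$, the function $w=\re(\g+\frac23z^{3/2})$ is continuous on $\C$ and vanishes on $\overline\Delta$ and at $\infty$. In $\C\setminus\overline\Delta$, $\re\g$ is harmonic, while $\re z^{3/2}=-|\im(-z)^{3/2}|$ near $\I$. Hence $w$ is superharmonic in $\C\setminus\overline\Delta$ and not harmonic. By the minimum principle, $w>0$ there.

Near $0$ we have $w=\re\sum_{k\ge0}a_kz^{k+1/2}$, with $a_k\in\R$ and $a_0=2q(0)\prod_{j\ge1}|x_j|^{-1/2}$. For $k\ge1$, $\re z^{k+1/2}$ changes sign in $|\arg z|<\pi$. So $w>0$ forces $a_0>0$. \qed

\appendix
\section{Airy and Bessel model RH problems}\label{app}
We recall the standard models \cite{DIZ,DKMVZ} in a normalization adapted to $Z$. For $\pm\im\zeta>0$, let
\begin{align*}
\Phi_{\Ai}&=\begin{pmatrix}u&v\\-\frac1N\partial_\zeta u&-\frac1N\partial_\zeta v\end{pmatrix},
&u&=2\sqrt\pi N^{\frac16}\Ai(N^{\frac23}\zeta),&v&=\sqrt\pi N^{\frac16}(i\Bi\pm\Ai)(N^{\frac23}\zeta),\\
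\Phi_{\Be}&=\begin{pmatrix}u&v\\\frac{2\zeta}N\partial_\zeta u&\frac{2\zeta}N\partial_\zeta v\end{pmatrix},
&u&=\sqrt{2\pi N}\,I_0(N\zeta^{\frac12}),&v&=i\sqrt{2N/\pi}\,K_0(N\zeta^{\frac12}).
\end{align*}
Both matrices have determinant $-2i$ and grow at most logarithmically at $0$. Their only jump is $I+e_{12}$, on $\R$ for $\Phi_{\Ai}$ and on $(-\infty,0)$ for $\Phi_{\Be}$.

For $*\in\{\Ai,\Be\}$, let $\widehat\Phi_*=\Phi_*(I\mp e_{21})$ when $\frac{2\pi}3<\pm\arg\zeta<\pi$, and $\widehat\Phi_*=\Phi_*$ elsewhere. As in \eqref{Sjumps}, $\widehat\Phi_*$ has jump $e_{12}-e_{21}$ on $(-\infty,0)$ and $I+e_{21}$ on $\arg\zeta=\pm\frac{2\pi}3$. Define
\begin{align*}
W_{\Ai}&=Z(\zeta)e^{-\frac23N\zeta^{3/2}\sigma_3},&U_{\Ai}&=-\frac23\begin{pmatrix}0&\zeta\\\zeta^2&0\end{pmatrix},&V_{\Ai}&=\frac1{48}\begin{pmatrix}0&-5\zeta^{-2}\\7\zeta^{-1}&0\end{pmatrix},\\
W_{\Be}&=Z(\zeta)e^{N\zeta^{1/2}\sigma_3},&U_{\Be}&=\begin{pmatrix}0&1\\\zeta&0\end{pmatrix},&V_{\Be}&=\frac18\begin{pmatrix}0&\zeta^{-1}\\-3&0\end{pmatrix}.
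\end{align*}
By \eqref{Z}, $U_*=\dot W_*W_*^{-1}$. The connection formulas
\[
\Ai(x)\pm i\Bi(x)=2e^{\pm\pi i/3}\Ai(e^{\mp2\pi i/3}x),\qquad K_0(e^{\mp\pi i}x)=K_0(x)\pm\pi iI_0(x),
\]
and the first two terms of the large argument expansions of $\Ai$, $I_0$, $K_0$ and their derivatives \cite[\S9.7(ii), \S10.40(i)]{DLMF} give
\begin{equation}\label{model}
\widehat\Phi_*W_*^{-1}=I+N^{-1}V_*+\bigO(N^{-2}),\qquad N\to\infty,
\end{equation}
uniformly for $|\zeta|$ in compact subsets of $(0,\infty)$. They also give $\widehat\Phi_{\Ai}W_{\Ai}^{-1}=I+\bigO(\zeta^{-1})$ as $\zeta\to\infty$ with $N$ fixed. Finally, multiplying the matrices above, we find that
\begin{equation}\label{UV}
\tr(V_{\Ai}\,\partial_\zeta U_{\Ai})=\frac1{24\zeta},\qquad\tr(V_{\Be}\,\partial_\zeta U_{\Be})=\frac1{8\zeta},\qquad[U_*,V_*]\text{ is independent of }\zeta .
\end{equation}

\end{document}
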